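\documentclass[letterpaper,prd,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,mathrsfs}
\newcommand{\Rs}{{}^{(3)}\!R}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{Ghost-free metric gravity with an arbitrary second order
acceleration equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Many purely metric theories of gravity have a second order
acceleration equation. However, their extra modes, where they have
been examined, are typically ghosts or are strongly coupled. In this
paper we construct generally covariant metric Lagrangians which give
any prescribed Friedmann equation $3F(H^2)=\rho$ in the spatially flat
universe and avoid this problem. A nonlinear Hamiltonian analysis shows
that they propagate two gravitons and one scalar. These have positive
energy at short wavelengths on an open set of backgrounds, with no
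assumption of symmetry. The scalar is present at every finite
wavelength, and it leaves the acceleration equation only because its
frequency diverges in the homogeneous limit. We obtain stability
conditions for all wavelengths and for small anisotropy. We satisfy
them for a general class of expansion histories, for the Friedmann
equation of cubic geometric inflation, and for a universe that begins
in a de Sitter phase.
\end{abstract}

\maketitle

\section{Motivation}

In four dimensions, GR (General Relativity) with a cosmological
constant is the only covariant Lagrangian theory of the metric whose
equations are of second order on all spacetimes \cite{lovelock}. A
modification of GR may still be of second order on the spacetimes of
cosmology. Gao \cite{gao} found a function $J$ of the Ricci scalar $R$
and the Gauss-Bonnet invariant $G$ which equals the Hubble parameter
$H$ in the spatially flat FRW (Friedmann-Robertson-Walker) universe.
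The Lagrangians $R+f(J)$ give a second order acceleration equation and
a Friedmann equation
\begin{equation}\label{fried}
3F(H^2)=\rho\;,
\end{equation}
with a free function $F$. Suitable choices of $F$ produce late
acceleration, or replace the Big Bang by a de Sitter phase. Equations
of this type were later obtained from other non-polynomial invariants
\cite{cz,ccz}, from the densities of geometric inflation
\cite{aej,geo} and from quasitopological gravity \cite{bm}. Moreno and
Murcia \cite{mm} constructed polynomial theories of this kind at all
orders in the curvature, and proved that their scalar perturbations
are of second order in time. Up to quartic order, the same has been
arranged for all linear perturbations \cite{cfh}.

However, none of these properties excludes ghosts. The argument for
their absence in Ref.~\cite{gao} uses the linearization about maximally
symmetric spacetimes, whereas a generic $f(R,G)$ theory has a ghost on
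Kasner-type backgrounds \cite{dt}. Cubic geometric inflation has a ghost
and a fast instability at small anisotropy \cite{pds}, and its FRW
solutions are strongly coupled \cite{bj}. Very recently, Pastor-Marcos
\cite{pm} extended this to whole classes. Every polynomial theory of
this kind has fourth order equations on generic Bianchi I spacetimes,
unless it reduces there to Lovelock gravity. If the extra modes are
invisible on FRW, their kinetic matrix is traceless at first order in
the anisotropy, and so is indefinite unless it vanishes. The two
non-polynomial densities examined there are not smooth at FRW.

So our aim is a metric theory which gives Eq.~(\ref{fried}) and
remains ghost free \emph{away from} the FRW universe. We use
derivatives of the curvature, which Ref.~\cite{pm} leaves aside. The
Lagrangian is $f(R)+(u\cdot\nabla R)\,W(R,K)$, where $u^\mu$ is the unit
normal of the surfaces of constant $R$ and $K$ is its expansion. We
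obtain the following results.

\textbf{(1)} For every $F$, we find all Lagrangians of this form that
give Eq.~(\ref{fried}).

\textbf{(2)} Wherever $W_{KK}\neq0$ and the effective Planck mass
squared is positive, the full theory has three degrees of freedom. On
every such background, with or without symmetry, their short waves have
positive energy and travel on the light cone.

\textbf{(3)} Take any $F$ and any solution of Eq.~(\ref{fried}) for a
barotropic fluid with $\rho+p>0$ and $c_s^2>0$. Suppose that $H>0$,
$\dot H<0$, $\dot R\neq0$, and that $F'$ is bounded along it. Then one
of the Lagrangians in (1) makes this solution free of ghost, gradient
and fast tachyonic instabilities at all wavelengths, and the homogeneous
mode which appears at small anisotropy oscillates with positive energy.
The same holds for the past de Sitter model of Ref.~\cite{gao} filled
with radiation, although $F'$ is unbounded there.

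To our knowledge, no earlier metric theory combines an arbitrary
Eq.~(\ref{fried}) with (2) and (3). Several ingredients are borrowed.
Coll\'eaux and Zerbini \cite{cz} noticed that
$\sqrt{-\nabla_\mu R\nabla^\mu R}$, which is our case of constant $W$,
adds an $H^3$ term to the Friedmann equation. With Chinaglia they used
the vector $u^\mu$ to build other second order models \cite{ccz}, and
left open the question of the extra degrees of freedom. The auxiliary
fields of section II are those of Naruko, Yoshida and Mukohyama
\cite{nym}. Removing a scalar by a lapse-independent term is the
mechanism of the cuscuton and its extensions \cite{acg,lm,itk}, which
are not local theories of the metric alone. What is new here is that
this term may depend arbitrarily on $K$, and that this freedom is enough
for both an arbitrary $F$ and stability.

In section II we put the action in $3+1$ form. Section III selects the
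Lagrangian and proves (2), and section IV proves (1). Section V
presents the models, and section VI proves (3). Section VII concludes.
Our units are $8\pi G_N=c=1$ and the signature is $(-,+,+,+)$. The
subscripts $R$ and $K$ denote partial derivatives, and $F'=dF/d(H^2)$.

\section{Generalized modified gravity}

We work where $\nabla_\mu R$ is timelike, and define
\begin{equation}
u^\mu=\frac{\pm\nabla^\mu R}{\sqrt{-\nabla_\nu R\nabla^\nu R}}\;,\quad
K=\nabla_\mu u^\mu\;,\quad \mathring R=u^\mu\nabla_\mu R\;.
\end{equation}
The sign is fixed once, so that $u^\mu$ points to the future. Consider
the local and generally covariant action
\begin{equation}\label{action}
S=\frac12\int d^4x\sqrt{-g}\,\mathscr L(R,\mathring R,K)+S_m\;.
\end{equation}
The matter consists of minimally coupled scalar fields or fluids.
Following Ref.~\cite{nym}, we rewrite the action as
\begin{equation}
S=\frac12\int d^4x\sqrt{-g}\left[\Phi(R-\phi)
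+\mathscr L(\phi,\mathring\phi,K)\right]+S_m\;,
\end{equation}
where $u^\mu$ is now built from $\phi$. The equation of $\Phi$ gives
$\phi=R$, and that of $\phi$ gives $\Phi$ in terms of the other fields.
So the two actions are equivalent.

We choose the time coordinate such that $\phi=\phi(t)$, with
$\dot\phi\neq0$. No equation is lost, because the equation of $\phi$
follows from the others by the Bianchi identity \cite{mst}. Let $N$ and
$N^i$ be the lapse and the shift, $h_{ij}$ the spatial metric, $D_i$ its
connection, and $\hat K_{ij}$ the traceless part of the extrinsic
curvature. We write $\hat K^2=\hat K_{ij}\hat K^{ij}$. After an
integration by parts, the gravitational action is
\begin{align}\label{adm}
S_g=\frac12\int & dt\,d^3x\sqrt h\,\Big\{
N\Phi\Big(\Rs+\hat K^2-\tfrac23K^2-\phi\Big)\nonumber\\
&-2ND^2\Phi-2K(\dot\Phi-N^i\partial_i\Phi)\nonumber\\
&+N\mathscr L(\phi,\dot\phi/N,K)\Big\}\;.
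\end{align}

\section{The Lagrangian}

The velocity $\dot\Phi$ enters Eq.~(\ref{adm}) only through $K\dot\Phi$.
So $K$ is a canonical momentum,
\begin{equation}
p_\Phi=-\sqrt h\,K\;,
\end{equation}
whatever $\mathscr L$ is. A term of $N\mathscr L$ that depends on $K$ but
not on $N$ therefore stays independent of $N$ after the Legendre
transformation. This leads us to choose
\begin{equation}\label{lag}
\mathscr L=f(R)+\mathring R\,W(R,K)\;.
\end{equation}

\subsection{Degrees of freedom}

Let $\pi^{ij}$ be the momentum of $h_{ij}$. Its traceless part is
$\hat\pi^{ij}=\frac12\sqrt h\,\Phi\hat K^{ij}$, and we put
$\Pi=2h_{ij}\pi^{ij}/(3\sqrt h)$. For $\Phi\neq0$, the velocities
$\dot h_{ij}$ and $\dot\Phi$ can be solved for. The Hamiltonian is
\begin{equation}\label{ham}
\int d^3x\sqrt h\left[N\cC+N^i\cC_i-\tfrac12\dot\phi\,W(\phi,K)\right],
\end{equation}
where
\begin{align}
\cC={}&\tfrac12\Phi\hat K^2+\Pi K+\tfrac13\Phi K^2
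-\tfrac12\Phi\,\Rs+D^2\Phi\nonumber\\
&+\tfrac12\left[\Phi\phi-f(\phi)\right]+\cC^{m}\;,\label{C}\\
\cC_i={}&-D_j(\Phi\hat K^j{}_i)-\partial_i\Pi-K\partial_i\Phi
+\cC^{m}_i\;.\label{Ci}
\end{align}
Here $\hat K_{ij}$ and $K$ stand for their expressions in the momenta,
and $\cC^m$, $\cC^m_i$ are the matter contributions.

At fixed $t$, $\cC$ and $\cC_i$ are the constraints of the covariant
scalar-tensor Lagrangian $\Phi R-\Phi\phi+f(\phi)$ with constant $\phi$.
So their Poisson brackets vanish weakly. Hence $\cC$ changes only
through $\phi(t)$ and through the last term of Eq.~(\ref{ham}). That
term leaves $h_{ij}$, $K$, $\hat\pi^{ij}$ and the matter unchanged, and
generates
\begin{equation}\label{flow}
\dot\Phi\big|_W=\tfrac12\dot\phi\,W_K\;,\qquad
\dot\Pi\big|_W=\tfrac12\dot\phi\,(W-KW_K)\;.
\end{equation}
Substituting this into Eq.~(\ref{C}), we obtain
\begin{equation}\label{Cdot}
\dot\cC\approx\tfrac12\dot\phi\,\cD\;,
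\end{equation}
with
\begin{equation}\label{D}
\cD=\Phi-\Psi(\phi,K)-\tfrac12W_K\big(\Rs+\hat K^2\big)+D^2W_K\;.
\end{equation}
We have defined
\begin{align}
\Psi(R,K)&=f_R-KW-XW_K\;,\label{Psi}\\
X(R,K)&=\tfrac12R-\tfrac23K^2\;.
\end{align}
The lapse does not appear in $\cD$, so $\cD\approx0$ is a new
constraint on the canonical variables.

Next we preserve $\cD$. The equation of motion of $p_\Phi$ reads
\begin{equation}\label{Kdot}
\dot K-N^i\partial_iK=N\Big[X-\tfrac12\big(\Rs+\hat K^2\big)\Big]+D^2N\;.
\end{equation}
The time derivatives of $\Phi$, $h_{ij}$, $\Rs$ and $\hat K^2$ contain at
most two derivatives of $N$. Thus $\dot\cD\approx0$ is a linear equation
for the lapse,
\begin{equation}\label{lapse}
W_{KK}\,D^2D^2N+(\text{lower derivatives of }N)=\text{source}\;.
\end{equation}
For $W_{KK}\neq0$ it is elliptic. It fixes $N$ up to boundary
conditions, or up to finitely many modes on a compact slice. So there is
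no further local constraint, and $\cC,\cD$ form a second class pair. The
variables $h_{ij},\pi^{ij},\Phi,p_\Phi$ span $14$ dimensions at each
point. The three first class constraints $\cC_i$ remove $6$, and the
pair removes $2$. We are left with \emph{three} gravitational degrees of
freedom. As in the cuscuton and other theories that are degenerate in a
preferred slicing, Eq.~(\ref{lapse}) describes an instantaneous
response, which carries no local initial data \cite{dlmnw}.

\subsection{Absence of ghosts}

Now take any solution with
\begin{equation}\label{open}
\Phi>0\;,\qquad W_{KK}\neq0\;,
\end{equation}
in coordinates with zero shift. Consider perturbations whose proper
wave number $k$ is much larger than all the scales of the background.
We give weight $0$ to the perturbations of the fields, and weight $1$ to
those of the momenta and to each derivative. Using the spatial
diffeomorphisms, we write
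\begin{equation}
\delta h_{ij}=2\zeta h_{ij}+\gamma_{ij}\;,\quad
\delta\Phi=\theta\;,\quad\delta K=\kappa\;,
\end{equation}
with $\gamma_{ij}$ transverse and traceless. The terms of highest weight
in $\delta\cC$, $\delta\cC_i$ and $\delta\cD$ are proportional to
\begin{equation}
k^2(2\Phi\zeta+\theta)\;,\qquad k_j\delta\pi^{ij}\;,\qquad
W_{KK}k^2\kappa\;.
\end{equation}
So, up to terms of lower weight, the constraints give $\kappa=0$,
$\theta=-2\Phi\zeta$ and
\begin{equation}
\delta\pi^{ij}=\sqrt h\left[\varpi^{ij}
+\tfrac34q\left(h^{ij}-k^ik^j/k^2\right)\right],
\end{equation}
with $\varpi^{ij}$ transverse and traceless.

The only term of weight $2$ that $W$ contributes to the quadratic action
is proportional to $W_{KK}\kappa^2$, and it drops out on the
constraints. The terms that mix matter and gravity have weight at most
$1$. The term $\frac12\Phi\hat K^2$ gives $2\varpi^2/\Phi+3q^2/(4\Phi)$.
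The term $-\frac12\Phi\,\Rs$ gives
$\frac18\Phi k^2\gamma^2-k^2(\Phi\zeta^2+2\theta\zeta)$. Therefore the
gravitational Lagrangian density of weight $2$, divided by $\sqrt h$, is
\begin{align}\label{short}
\varpi^{ij}\dot\gamma_{ij}+3q\dot\zeta
&-N\Big[\frac{2\varpi^2}{\Phi}+\frac{\Phi}{8}k^2\gamma^2\Big]\nonumber\\
&-N\Big[\frac{3q^2}{4\Phi}+3\Phi k^2\zeta^2\Big]\;.
\end{align}
Both brackets are positive, and each mode has the proper frequency
$\omega=k$. We conclude that on every background obeying
Eq.~(\ref{open}), the three modes have no ghost or gradient instability
at short wavelengths. This proves (2).

\section{Second order acceleration equation and the Friedmann equation}

In the flat FRW universe we set $N=1$. Then $K=3H$ and $\dot K=X$, and
the constraint $\cD=0$ becomes $\Phi=\Psi(R,K)$. The equation of motion
of $\Phi$ is
\begin{equation}\label{Phidot}
\dot\Phi=-\Pi-\tfrac23\Phi K+\tfrac12\dot R\,W_K\;.
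\end{equation}
We use it to eliminate $\Pi$ from $\cC=0$, and find
\begin{equation}\label{rho}
\rho=K\dot R\,\Delta+\mathcal E\;,
\end{equation}
where
\begin{align}
\Delta&=\Psi_R-\tfrac12W_K\;,\\
\mathcal E&=KX\Psi_K-\left(X+\tfrac13K^2\right)\Psi+\tfrac12f\;.
\end{align}
Since $\dot R$ contains the third derivative of the scale factor $a$,
second order equations require $\Delta=0$.

This condition is also sufficient. From Eq.~(\ref{Psi}) we have
$\Psi_K=-W+\frac13KW_K-XW_{KK}$, and hence
\begin{equation}\label{ER}
\mathcal E_R=KX\Delta_K-\left(X+\tfrac13K^2\right)\Delta\;.
\end{equation}
So if $\Delta=0$, then $\mathcal E$ depends on $K$ alone. Calling it
$3F(H^2)$, we obtain Eq.~(\ref{fried}). The conservation law
$\dot\rho+3H(\rho+p)=0$ then gives the acceleration equation
\begin{equation}\label{acc}
2F'\dot H+3F=-p\;,
\end{equation}
which is of second order for any matter content.

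We now solve for $f$ and $W$ when $F$ is given. The $K$ derivative of
$\mathcal E=3F$ is
\begin{equation}\label{ode}
X\Psi_{KK}-\tfrac53K\Psi_K+\tfrac23\Psi=\tfrac23F'\;.
\end{equation}
The equations $\mathcal E=3F$, $\Delta=0$ and (\ref{Psi}) give
\begin{align}
f&=6F-2KX\Psi_K+\left(R-\tfrac23K^2\right)\Psi\;,\label{f}\\
W&=-\Psi_K+\tfrac23K\Psi_R-2X\Psi_{RK}\;.\label{W}
\end{align}
Conversely, let $\Psi$ be any solution of Eq.~(\ref{ode}) on a region
that meets each line of constant $R$ in an interval. Define $f$ and $W$
by these formulas. Then Eq.~(\ref{ode}) says that $f$ is independent of
$K$, and its $R$ derivative says that $W_K=2\Psi_R$. Differentiating
Eq.~(\ref{f}) with respect to $R$, we recover Eq.~(\ref{Psi}).

Thus the Lagrangians (\ref{lag}) that give Eq.~(\ref{fried}) correspond
one to one to the solutions of Eq.~(\ref{ode}). This proves (1). At
each $R$, Eq.~(\ref{ode}) is a linear ordinary differential equation,
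and it is regular for $\dot H\neq0$. So every $F$ is realized, and two
functions of $R$ remain free.

As a check, $\Psi=1$ and $F=H^2$ give $f=R$ and $W=0$, which is GR.
Likewise $\Psi=1-W_0K$ and $F=H^2+3W_0H^3$ give $f=R$ and $W=W_0$, which
is the model of Ref.~\cite{cz}.

\section{Some examples}

From now on the matter is an irrotational barotropic fluid with
$\rho+p>0$ and $c_s^2=dp/d\rho>0$. We consider solutions with
\begin{equation}\label{hist}
H>0\;,\qquad\dot H<0\;,\qquad\dot R\neq0\;.
\end{equation}
Then $F'>0$ by Eq.~(\ref{acc}). Putting $y=H^2$, we have
$R=12y-3(\rho+p)/F'$, and so
\begin{equation}\label{Ry}
\frac{dR}{dy}=3(1-3c_s^2)+\frac{3(\rho+p)F''}{F'^2}\;.
\end{equation}
In particular, $\dot R<0$ whenever $F''>0$ and $c_s^2\leq1/3$.

\subsection{General expansion history}

A solution obeying Eq.~(\ref{hist}) is a curve in the region $X<0$ of
the $(R,K)$ plane, and it crosses each line of constant $R$ at most
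once. So we may prescribe
\begin{equation}\label{data}
\Psi=\Psi_0(t)\;,\qquad\Psi_K=\Psi_1(t)
\end{equation}
freely on this curve. Eq.~(\ref{ode}) then determines a smooth $\Psi$
for all $R$ in the range of the solution, and for all $K>0$ with $X<0$
at which $F$ is defined. If $F'$ is bounded along the solution, we take
\begin{equation}\label{modela}
\Psi_0=\text{const}>F'\;,\qquad\Psi_1=0\;.
\end{equation}
We call this model (a).

It includes the two late-time examples of Ref.~\cite{gao}, in which
$\eta>0$ and $\rho>0$. The Dvali-Gabadadze-Porrati equation has
$F=H^2-\eta H/3$. So $F'<1$ and $F''>0$, and we may take $\Psi_0=1$ for
any fluid with $c_s^2\leq1/3$. The other example is
$F=H^2-\eta/(2H^2)$. With $s=\eta/(2H^4)<1$ we have $F'=1+s$ and
\begin{equation}
\frac{FF''}{F'^2}=-\frac{2s(1-s)}{(1+s)^2}\geq-\frac14\;.
\end{equation}
For $p=w\rho$, Eq.~(\ref{Ry}) gives $dR/dy\geq\frac34(1-15w)$. So we may
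take $\Psi_0=2$ if $0<w<1/15$.

\subsection{Power law for $F$}

For a power law we can avoid reference to a particular solution. The
function
\begin{equation}
\Psi=1+\alpha\left(R^2-6RH^2-36H^4\right),\quad H=K/3\;,
\end{equation}
solves Eq.~(\ref{ode}) with $F=H^2+252\alpha H^6$. From
Eqs.~(\ref{f},\ \ref{W}) we obtain
\begin{equation}\label{modelb}
\mathscr L=R+\alpha\left[R^3+4K\left(R-\tfrac19K^2\right)\mathring R\right],
\end{equation}
and the Friedmann equation is
\begin{equation}
3H^2\left(1+252\alpha H^4\right)=\rho\;.
\end{equation}
For $\alpha>0$ this is the equation of cubic geometric inflation
\cite{aej}. We call it model (b), and allow any fluid with
$p\leq\rho/3$ and $c_s^2\leq1/3$. Since $\rho+p\leq4F\leq4yF'$, we have
\begin{equation}\label{rangeb}
0\leq R<12H^2\;,\qquad\dot R<0\;.
\end{equation}

\subsection{Past de Sitter universe}

Ref.~\cite{gao} proposed $3H^2=\rho/(1+\rho/\rho_U)$, for which the
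universe starts from a de Sitter phase. We measure $H$ in units of its
limiting value, so that $F=y/(1-y)$ and $F'=(1-y)^{-2}$. For radiation,
\begin{equation}
\dot H=-2y(1-y)\;,\qquad R=12y^2\;.
\end{equation}
As $t$ runs over the real line, $y$ falls from $1$ to $0$. The curvature
is bounded and Eq.~(\ref{hist}) holds, but $F'$ is unbounded. In place of
Eq.~(\ref{modela}) we take
\begin{equation}\label{modelc}
\Psi_0=\frac{2(2-y)}{1-y}\;,\qquad\Psi_1=-\frac{2H}{3(1-y)^2}\;.
\end{equation}
We call this model (c).

\section{Linear perturbations}

We shall show that stability is decided by the signs of $\Psi$ and of
three background quantities,
\begin{align}
A&=\dot R\,\Psi_{RK}\;,\\
B&=\dot R\,(\Psi_K-4H\Psi_R)-2\dot KA\;,\\
E&=\dot R^2\left(\Psi_{RR}-2\Psi_R^2/\Psi\right).
\end{align}
The conditions are
\begin{equation}\label{stab}
\Psi>0\;,\quad A>0\;,\quad B>0\;,\quad E>0\;.
\end{equation}
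Since $\Phi=\Psi$ and $W_{KK}=2A/\dot R$ on the background, the first two
imply Eq.~(\ref{open}) in an open neighborhood of the FRW solution.

\subsection{Quadratic action}

Tensor and vector perturbations do not change $K$ or $\sqrt h$, so $W$
does not enter their action. The vector modes are constrained as in GR.
The tensor modes have the Lagrangian
$\frac18a^3\Psi(\dot\gamma^2-k^2\gamma^2)$, where $k$ is the proper wave
number. They are stable for $\Psi>0$.

For the scalar modes we put $h_{ij}=a^2e^{2\zeta}\delta_{ij}$. Let $\chi$
be the velocity potential of the fluid, $\sqrt h\,n$ its momentum, and
$\mu=d\rho/dn$. Then $\rho+p=n\mu$ and $\rho_{nn}=\mu c_s^2/n>0$. To the
order needed,
\begin{equation}
\cC^m=\rho(n)+\frac{n}{2\mu}D_i\chi D^i\chi\;,\qquad
\cC^m_i=n\,\partial_i\chi\;.
\end{equation}
With the constraint $\cC_i=0$ imposed, the canonical action is
\begin{equation}\label{first}
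\int dt\,d^3x\sqrt h\left[-\dot\Pi-K\dot\Phi+n\dot\chi-N\cC
+\tfrac12\dot\phi W\right].
\end{equation}
We define $\theta=\delta\Phi$, $\kappa=\delta K$ and
\begin{equation}
q=\delta\Pi+K\theta-n\,\delta\chi\;,\qquad\sigma=\theta-\Psi_K\kappa\;.
\end{equation}
Eq.~(\ref{Ci}) gives $D_j(\Phi\hat K^j{}_i)=-\partial_iq$, so that
$\frac12\Phi\hat K^2=3q^2/(4\Phi)$.

We expand Eq.~(\ref{first}) to second order. The background obeys
$\dot K=X$, $\dot n=-Kn$, $\dot\chi=\mu$ and, by Eq.~(\ref{Phidot}) with
$\Delta=0$, $\Pi+\frac23\Phi K=-\Psi_K\dot K$. With these relations, the
terms without spatial derivatives that multiply $\delta\sqrt h$ add up to
$-3\zeta(\dot q+Kq)$. After an integration by parts, the Lagrangian is
$a^3L_2$ with
\begin{equation}\label{L2}
L_2=3q\dot\zeta-\kappa\dot\theta+\delta n\,\delta\dot\chi
-\cH-\delta N\,\cC_1\;,
\end{equation}
where
\begin{align}
\cH={}&\frac{3q^2}{4\Phi}+\kappa q
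+\Big(\frac\Phi3-\frac A2\Big)\kappa^2
+\kappa(n\,\delta\chi-H\theta)\nonumber\\
&+\frac{\rho_{nn}}2\delta n^2+\frac{nk^2}{2\mu}\delta\chi^2
-k^2(\Phi\zeta^2+2\theta\zeta)\;,\\
\cC_1={}&Kq+Kn\,\delta\chi+\mu\,\delta n+\dot K\sigma
-k^2(2\Phi\zeta+\theta)\;.
\end{align}
The linearization of Eq.~(\ref{D}) is
\begin{equation}
\cD_1=\sigma-4\Psi_Rk^2\zeta-2\Psi_{RK}k^2\kappa\;.
\end{equation}
According to Eq.~(\ref{Cdot}), the time derivative of $a^3\cC_1$ is
$\frac12a^3\dot R\,\cD_1$. One may confirm this directly from
Eq.~(\ref{L2}), with the help of Eqs.~(\ref{acc},\ \ref{ode}).

The constraint $\cC_1$ generates the following shift, with an arbitrary
function $T$:
\begin{align}\label{shift}
\zeta&\to\zeta+HT\;,&q&\to q+\tfrac23\Phi k^2T\;,\nonumber\\
\theta&\to\theta+\Psi_K\dot KT\;,&\kappa&\to\kappa+(\dot K-k^2)T\;,\nonumber\\
\delta\chi&\to\delta\chi+\mu T\;,&\delta n&\to\delta n-KnT\;.
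\end{align}
It is not a symmetry, because $\phi$ is not shifted. On the surface
$\cC_1=0$, an infinitesimal shift changes $L_2$ by
$\frac12\dot R\,T\cD_1$, up to a total derivative. Moreover,
Eq.~(\ref{shift}) changes $\cD_1$ by $k^2(B+2Ak^2)T/\dot R$.

Choose a slice of the surface $\cC_1=0$ that is transverse to these
shifts. Every configuration on the surface is a point $z$ of the slice,
shifted by some $T$. Its Lagrangian is
\begin{equation}
L_2[z]+\tfrac12\dot R\,T\,\cD_1[z]+\tfrac14k^2(B+2Ak^2)T^2\;.
\end{equation}
For $A,B>0$ and $k\neq0$, $T$ can be eliminated algebraically. This
replaces $\cH$ by
\begin{equation}\label{Hred}
\cH_{\rm red}=\cH[z]+\frac{\dot R^2\,\cD_1[z]^2}{4k^2(B+2Ak^2)}\;.
\end{equation}

\subsection{Stability at all wavelengths}

Since $\dot K-k^2<0$, the slice $\kappa=0$ is allowed for every $k$. On
it the constraint $\cC_1=0$ gives
\begin{equation}
\theta=\frac{Kq+Kn\,\delta\chi+\mu\,\delta n-2\Phi k^2\zeta}{k^2-\dot K}\;.
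\end{equation}
The remaining canonical pairs are $(\zeta,3q)$ and
$(\delta\chi,\delta n)$, with
\begin{align}\label{Hcmc}
\cH_{\rm red}={}&\frac{3q^2}{4\Phi}+\frac{\rho_{nn}}2\delta n^2
+\frac{nk^2}{2\mu}\delta\chi^2-k^2(\Phi\zeta^2+2\theta\zeta)\nonumber\\
&+\frac{\dot R^2(\theta-4\Psi_Rk^2\zeta)^2}{4k^2(B+2Ak^2)}\;.
\end{align}
The part quadratic in the momenta $q$ and $\delta n$ is a sum of squares
and is positive definite. So there is no ghost at any $k\neq0$. The two
scalar modes are the fluid and the third gravitational mode of section
III. Hence no local mode is hidden on the FRW background.

For $k\to\infty$ we have $\theta=-2\Phi\zeta+O(k^{-2})$. Then
$\cH_{\rm red}$ equals
\begin{equation}\label{Hplus}
\cH_+=\frac{3q^2}{4\Phi}+3\Phi k^2\zeta^2
+\frac{\rho_{nn}}2\delta n^2+\frac{nk^2}{2\mu}\delta\chi^2\;,
\end{equation}
plus $\zeta$ times a linear form with bounded coefficients, plus terms
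of order $k^{-4}$. The frequencies are $k$ and $c_sk$, so there is no
gradient instability. The extra terms generate a flow which is bounded
in the norm $\sqrt{\cH_+}$. Thus on any finite time interval
$|\dot\cH_+|\leq\text{const}\cdot\cH_+$, with a constant independent
of $k$.

For $k\to0$ the last term of Eq.~(\ref{Hcmc}) diverges, and we must
check that it causes no fast growth. Here we use the slice
$\delta\chi=0$, on which
\begin{equation}
\mu\,\delta n=-Kq-\dot K\sigma+O(k^2)\;.
\end{equation}
We substitute $\theta=\sigma+\Psi_K\kappa$ in Eq.~(\ref{L2}) and
integrate the term $\kappa\dot\kappa$ by parts. Since
$d\Psi_K/dt=A+\dot K\Psi_{KK}$, the coefficient of $\kappa^2$ in the
Hamiltonian becomes, up to $O(k^2)$,
\begin{equation}
\tfrac13\Psi+\tfrac12\big(\dot K\Psi_{KK}-5H\Psi_K\big)=\tfrac13F'\;,
\end{equation}
where we have used Eq.~(\ref{ode}). The term $\kappa q$ is removed by
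\begin{equation}
\tilde\kappa=\kappa+\frac{3q}{2F'}\;,\qquad
\tilde\zeta=\zeta+\frac{\sigma}{2F'}\;.
\end{equation}
The reduced Lagrangian is then
\begin{equation}\label{low}
3q\dot{\tilde\zeta}-\tilde\kappa\dot\sigma
-\Big[\frac{F'}3\tilde\kappa^2+\frac{\dot R^2}{4Bk^2}\sigma^2\Big]+\cdots\;.
\end{equation}
The dots stand for a multiple of $q^2$, for $\sigma$ times a linear
form, and for $k^2$ times a quadratic form, all with bounded
coefficients. The bracket describes an oscillator of positive energy and
frequency
\begin{equation}\label{heavy}
\omega^2=\frac{F'\dot R^2}{3Bk^2}>0\;.
\end{equation}
Let $\cH_-$ be the bracket plus $q^2+\tilde\zeta^2$. The omitted terms
add only $O(\sigma)+O(k^2)$ to $\dot\sigma$, and bounded linear forms to
the other three velocities. So again
$|\dot\cH_-|\leq\text{const}\cdot\cH_-$, with a constant independent of
$k$. For intermediate $k$, the coefficients of Eq.~(\ref{Hcmc}) are
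continuous on a compact set, and the same kind of bound holds.

Therefore the growth rate of the scalar perturbations is bounded
uniformly in $k$ on every finite time interval. As in GR, this leaves
room for slow growth of the Jeans type. Eq.~(\ref{heavy}) also explains
why the acceleration equation is of second order. The extra scalar
becomes infinitely heavy as $k\to0$.

\subsection{Small anisotropy}

The instabilities of Refs.~\cite{pds,pm} appear in the homogeneous modes
of a Bianchi I universe. So let the background be a Bianchi I solution
which differs from the FRW one, together with its time derivatives, by
$O(\hat K^2)$. The anisotropies have the positive kinetic term
$\frac12\Phi\hat K^2$. Their momenta are conserved, so
$\hat K^2\propto\Phi^{-2}a^{-6}$, with $a^3=\sqrt h$.

At fixed values of these momenta, the homogeneous perturbations are
described by Eq.~(\ref{L2}) at $k=0$, up to corrections $O(\hat K^2)$.
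The term $3q^2/(4\Phi)$ is absent, since $\cC_i$ vanishes identically.
The constraint (\ref{D}) is now
\begin{equation}
\cD=\Phi-\Psi-\Psi_R\hat K^2\;.
\end{equation}
A shift $T$ changes it by $T$ times the part of $\dot\cD$ generated by
$\cC$. Because $\dot\cD=0$, this part is minus the contribution of
$\dot\phi$ and of Eq.~(\ref{flow}). So the change is
\begin{equation}
\dot R\,\hat K^2\left(\Psi_{RR}-2\Psi_R^2/\Phi\right)T\;.
\end{equation}
To leading order in $\hat K^2$, the reduction then proceeds exactly as
for small $k$, with $k^2B$ replaced by $\hat K^2E$. The missing term
affects only the coefficient of $q^2$. We obtain one extra homogeneous
mode, with
\begin{equation}
\cH=\frac{F'}3\tilde\kappa^2+\frac{\dot R^2}{4E\hat K^2}\sigma^2\;,\qquad
\omega^2=\frac{F'\dot R^2}{3E\hat K^2}\;.
\end{equation}
For $E>0$ it has positive energy, and it oscillates instead of growing.

\subsection{Stability of the models}

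It remains to verify Eq.~(\ref{stab}). Differentiating the data
(\ref{data}) along the background and using Eq.~(\ref{ode}), we find
\begin{align}
\dot R\,\Psi_R&=\dot\Psi_0-\dot K\Psi_1\;,\label{e1}\\
A&=\dot\Psi_1-5H\Psi_1+\tfrac23(\Psi_0-F')\;,\label{e2}\\
E&=\dot R\,\frac{d\Psi_R}{dt}-\dot KA
-\frac{2\dot R^2\Psi_R^2}{\Psi_0}\;.\label{e3}
\end{align}

\textbf{(a)} Eq.~(\ref{modela}) gives $\Psi>0$, $\Psi_R=0$ and
\begin{equation}
A=\tfrac23(\Psi_0-F')\;,\quad B=-2\dot KA\;,\quad E=-\dot KA\;.
\end{equation}
All three are positive, since $\dot K<0$. This holds for every $F$ and
every solution obeying Eq.~(\ref{hist}) along which $F'$ is bounded.

\textbf{(b)} For the Lagrangian (\ref{modelb}) we have
\begin{align}
A&=-4\alpha H\dot R\;,\\
B&=-8\alpha H\dot R\,(R+9H^2)\;,\\
E&=\frac{2\alpha\dot R^2}{\Psi}
\left[1-\alpha\left(3R^2-18RH^2+72H^4\right)\right].
\end{align}
In the range (\ref{rangeb}), $A$ and $B$ are positive and
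$\Psi\geq1-45\alpha H^4$. The square bracket is at least
$1-288\alpha H^4$. So this single Lagrangian is stable for all the
allowed fluids, provided that
\begin{equation}
288\,\alpha H^4<1\;.
\end{equation}
In this range the correction to the Friedmann equation reaches $7/8$ of
the Einstein term.

\textbf{(c)} Here $\dot y=-4Hy(1-y)$, $\dot K=-6y(1-y)$ and
$\dot R=24y\dot y$. Eqs.~(\ref{modelc},\ \ref{e1},\ \ref{e2}) give
\begin{equation}
\Psi_R=\frac1{8y(1-y)^2}\;,\qquad A=\frac{2(3+y+8y^2)}{3(1-y)^2}\;.
\end{equation}
So $A>0$. Both terms of $B$ are positive, because $\dot R<0$,
$\Psi_K<0$ and $\Psi_R>0$. Finally, Eq.~(\ref{e3}) and the inequality
$2/(2-y)\leq1+y$ give
\begin{align}
E&=\frac{4y}{1-y}\Big[3-11y+44y^2-\frac{36y^2}{2-y}\Big]\nonumber\\
&\geq4y\left(3-8y+18y^2\right)>0\;.
\end{align}
Thus the past de Sitter universe satisfies Eq.~(\ref{stab}) at all
times. This completes the proof of (3).

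\section{Conclusion and discussion}

A second order acceleration equation can be obtained from many metric
Lagrangians, but it has usually come with ghosts or with modes that are
invisible on the FRW background. We have shown that this is avoidable.
The Lagrangians $f(R)+\mathring R\,W(R,K)$ realize every Friedmann
equation $3F(H^2)=\rho$ through the linear equation (\ref{ode}). They
have only one degree of freedom beyond the gravitons. Its short waves
have positive energy on all backgrounds obeying Eq.~(\ref{open}), and it
is visible in linear theory at every finite wavelength. The two free
functions of $R$ make the late-time models and the past de Sitter model
of Ref.~\cite{gao} stable, and Eq.~(\ref{modelb}) does the same in
closed form for the Friedmann equation of cubic geometric inflation.

The construction has limits. The theory is defined only where
$\nabla_\mu R$ is timelike, which excludes exact vacua of constant $R$.
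The second order property has been established only for zero spatial
curvature. In models (a) and (c) the Lagrangian is adapted to a chosen
expansion history, although Eq.~(\ref{fried}) then holds for any matter.
The scalar is light at short distances, and we make no claim about
solar system tests. Finally, our stability results are linear. On a
general inhomogeneous background we have controlled the short waves, but
not the lowest modes of the operator in Eq.~(\ref{lapse}). These modes
and the nonlinear Cauchy problem remain to be studied.

\end{document}
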